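\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,indentfirst}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}
\title{The sharp square-root correction to P\'olya's inequality
for Neumann eigenvalues of annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Neumann eigenvalues of a planar annulus with radii
$0<r<R$ satisfy
$(R^2-r^2)\mu_k<4k-\bigl(4-(j'_{1,1})^2\bigr)\sqrt k$ for all $k\ge1$,
where $j'_{1,1}$ is the first positive zero of $J_1'$. The coefficient of
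$\sqrt k$ is the best possible. Dai and Sun had shown that some positive
coefficient exists and left its value open. The proof combines the reverse
Lieb--Thirring inequality on the line with a Darboux transformation and a
Bessel-phase estimate. The first two ingredients alone give a short proof
of P\'olya's inequality for annuli. They extend it to a class of surfaces
of revolution that contains all geodesic disks and annuli of the
hyperbolic plane, and all caps and zones of a hemisphere centred at its
pole.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Omega$ be a bounded connected Lipschitz domain in the plane or in a
Riemannian surface, and let $|\Omega|$ be its area. We list the Neumann
eigenvalues of $-\Delta$ with multiplicity and count them with a strict
cutoff:
\[
 0=\mu_0<\mu_1\le\mu_2\le\cdots,\qquad
 \M_\Omega(\Lambda)=\#\{k\ge0:\mu_k<\Lambda\}.
\]
By Weyl's law, $\M_\Omega(\Lambda)\sim|\Omega|\Lambda/(4\pi)$ as
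$\Lambda\to+\infty$. For planar domains P\'olya \cite{Polya1954}
conjectured that
\begin{equation}\label{eq:polya}
 \M_\Omega(\Lambda)\ge\frac{|\Omega|}{4\pi}\Lambda\quad(\Lambda>0),
 \qquad\text{equivalently}\qquad
 \mu_k\le\frac{4\pi k}{|\Omega|}\quad(k\ge1),
\end{equation}
and that the opposite inequality holds under Dirichlet conditions.

P\'olya \cite{Polya1961} and Kellner \cite{Kellner} proved
\eqref{eq:polya} for domains that tile the plane, and Kr\"oger
\cite{Kroger} proved it for all domains up to a factor of two. Tang and
Wang \cite{TW} recently established the Dirichlet conjecture for simply
connected planar domains, and they list a Neumann counterpart for that
class as in preparation. He, Jiang, Lin and Wang \cite{HJLW} showed that a
strengthened form of \eqref{eq:polya} survives the removal of a small hole.

Much is now known for domains with rotational symmetry. Filonov, Levitin,
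Polterovich and Sher treated the disk and its sectors \cite{FLPSballs} and
the Dirichlet annulus \cite{FLPSannuli}. The disk bounds were refined in
\cite{GMWZ}, and Neumann balls of higher dimension were settled in
\cite{FLPSneumann,LiBalls}. Dai and Sun proved \eqref{eq:polya} for annuli
\cite{DS} and for annular sectors \cite{DSsectors}, and Li \cite{LiShells}
extended the annulus theorem to spherical shells in every dimension. On
curved surfaces, the hemisphere is studied in \cite{FMS}, and Dai and Zhao
\cite{DZ} proved a shifted Dirichlet inequality for hyperbolic balls.

For $0\le r<R$ put
\[
 A_{r,R}=\{x\in\R^2:r<|x|<R\},\qquad D=R^2-r^2,
\]
where $A_{0,R}$ stands for the full disk. Let $a=j'_{1,1}=1.84118\ldots$
be the first positive zero of $J_1'$. The main theorem of \cite{DS} says
that $D\mu_k<4k$ when $r>0$. In \cite[Section~6]{DS} it is also shown that
the gap is at least of order $\sqrt k$, that this order cannot be raised,
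and that the best coefficient
\[
 \Gamma_*=\inf_{0<r<R,\ k\ge1}\frac{4k-D\mu_k(A_{r,R})}{\sqrt k}
\]
satisfies $0<\Gamma_*\le4-a^2$. The lower bound comes from a compactness
argument and yields no number. The all-energy constant in
\cite[Theorem~1.3]{LiShells} is also obtained by compactness.
Table~\ref{tab:compare} compares these results with the one proved here.

\begin{table}[htbp]
\centering\small
\begin{tabular}{l|c|c}
Source & Indices & Coefficient $\gamma$ in $D\mu_k\le4k-\gamma\sqrt k$\\\hline
\cite[Theorem~1.1]{DS} & $k\ge1$ & $0$\\
\cite[Corollary~6.2]{DS} & $k\ge1604$ & $3/8$\\
\cite[Theorem~6.9]{DS}, \cite{LiShells} & $k\ge1$ & positive, not explicit\\
Corollary~\ref{cor:eigen} & $k\ge1$ & $4-a^2=0.61004\ldots$, optimal
\end{tabular}
\caption{Square-root corrections valid for every radius ratio.}
\label{tab:compare}
\end{table}

\begin{theorem}\label{thm:main}
Let $c_*=1/a-a/4=0.08283\ldots$. For all $0\le r<R$ and $\Lambda>0$,
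\begin{equation}\label{eq:main}
 \M_{A_{r,R}}(\Lambda)\ge\frac{D\Lambda}4+c_*\sqrt{D\Lambda}.
\end{equation}
Equality holds exactly when $r=0$ and $D\Lambda=a^2$. The constant $c_*$
cannot be increased, even if only $r>0$ is allowed. When $D\Lambda>a^2$,
inequality \eqref{eq:main} holds with $1/12$ in place of $c_*$.
\end{theorem}

\begin{corollary}\label{cor:eigen}
For all $0\le r<R$,
\begin{equation}\label{eq:eigen}
 D\mu_k(A_{r,R})\le4k-(4-a^2)\sqrt k,\qquad k\ge1,
\end{equation}
with equality only for $r=0$ and $k=1$, and $\Gamma_*=4-a^2$. Moreover,
\begin{equation}\label{eq:eigentwo}
 D\mu_k(A_{r,R})\le4\left(\sqrt{k+\frac1{144}}-\frac1{12}\right)^2,
 \qquad k\ge2.
\end{equation}
\end{corollary}

Inequality \eqref{eq:eigentwo} appears in \cite[Remark~6.5]{DS} for
$k\ge3917$. It fails at $k=1$ for small holes, because $c_*<1/12$.
Our correction depends on the area alone. At high energy, the surpluses
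proportional to $R\sqrt\Lambda$ in \cite{DS,LiShells} can be larger than
$\sqrt{D\Lambda}/12$, notably for thin annuli, and we do not claim to
improve those.

The part of the proof that gives P\'olya's inequality itself makes no use
of Bessel functions, and it applies to curved metrics. Let $f$ be smooth
and positive on $[s_0,s_1]$. We call
\begin{equation}\label{eq:metric}
 \Sigma=[s_0,s_1]\times(\R/2\pi\mathbb Z),\qquad
 \mathrm ds^2+f(s)^2\,\mathrm d\psi^2,
\end{equation}
an \emph{annulus of revolution}.

\begin{theorem}\label{thm:curved}
Assume one of the following:
\begin{enumerate}
\item[\rm(i)] $f_s\ge1$ and $f_s^2-ff_{ss}\ge1$ on $[s_0,s_1]$;
\item[\rm(ii)] $f(s)=\sin s$ and $0<s_0<s_1\le\pi/2$.
\end{enumerate}
Then $\M_\Sigma(\Lambda)>|\Sigma|\Lambda/(4\pi)$ for every $\Lambda>0$.
Furthermore, \eqref{eq:polya} holds for every geodesic disk in the
hyperbolic plane and for every cap of radius at most $\pi/2$ in the unit
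sphere.
\end{theorem}

Condition (i) covers Euclidean annuli ($f=s$), hyperbolic annuli
($f=\sinh s$), and annuli on flat cones of angle at least $2\pi$. If $K$
is the Gauss curvature, then $(f_s^2-ff_{ss})_s=f^2K_s$. So (i) also holds
on any rotationally symmetric surface with a smooth pole whose curvature
is nonpositive and nondecreasing along meridians.

The hemisphere has eigenvalues $l(l+1)$ of multiplicity $l+1$, and it
gives equality in \eqref{eq:polya} at every $\Lambda=l(l+1)$. Some
hypothesis on $f$ is needed: a cylinder with $f\equiv1$ and length $\ell$
has $\M_\Sigma(1)=\lceil\ell/\pi\rceil$, while its Weyl term is $\ell/2$.
For sectors, on the other hand, no hypothesis is needed.

\begin{corollary}\label{cor:sectors}
Let $f$ be any smooth positive function, let $\psi_0>0$, and give
$\Sigma'=[s_0,s_1]\times[0,\psi_0]$ the metric \eqref{eq:metric}. Then
$\M_{\Sigma'}(\Lambda)>|\Sigma'|\Lambda/(4\pi)$ for every $\Lambda>0$.
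\end{corollary}

The case $f=s$ of Corollary~\ref{cor:sectors} is contained in
\cite{DSsectors}. We have not found Theorem~\ref{thm:curved} in the
literature, apart from the Euclidean case and the hemisphere.

We now describe the proof. As in \cite{DS,LiShells}, eigenvalues are
counted in radial rows. Those papers estimate each row by a semiclassical
action and must then control the error of a lattice sum. We avoid that
error as follows. In conformal coordinates, the row lengths are given by
the square roots of the binding energies of a one-dimensional
Schr\"odinger operator. This reformulation is taken from the theory of
bound states in radial potentials \cite{GGM,CKMW}. After the potential is
reflected in the outer boundary, the reverse Lieb--Thirring inequality of
Glaser, Grosse and Martin \cite{GGM} and Schmincke \cite{Schmincke} bounds
the sum of all even levels $\alpha_j$ and odd levels $\beta_j$ from below
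by exactly the Weyl term.

Row $j$ contains at least $2\alpha_j-1$ eigenvalues. P\'olya's inequality
therefore reduces to $\alpha_j\ge\beta_j+1$. We obtain this from the
first-order operator that raises the angular order by one. The idea of
turning derivatives of Dirichlet eigenfunctions into Neumann trial
functions goes back to Payne \cite{Payne} and to Levine and Weinberger
\cite{LW}. For Theorem~\ref{thm:main} we need a lower bound on
$\alpha_j-\beta_j-1$, and there we use the phase enclosures of
\cite{Phase}. Table~\ref{tab:cover} shows how the parameters are divided.

\begin{table}[htbp]
\centering\small
\begin{tabular}{l|l|l}
Energy & Width & Estimate\\\hline
$\sqrt{D\Lambda}\le5.1$ & arbitrary & Proposition~\ref{prop:low}\\
$\sqrt{D\Lambda}\ge5.1$ & $(R-r)\sqrt\Lambda\le\pi$ & Proposition~\ref{prop:narrow}\\
$\sqrt{D\Lambda}\ge5.1$ & $(R-r)\sqrt\Lambda>\pi$ & Proposition~\ref{prop:wide}
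\end{tabular}
\caption{The three ranges in the proof of Theorem~\ref{thm:main}.}
\label{tab:cover}
\end{table}

Section~\ref{sec:prelim} sets up the rows and the trace inequality.
Section~\ref{sec:curved} proves Theorem~\ref{thm:curved} and
Corollary~\ref{cor:sectors}. The phase estimate is derived in
Section~\ref{sec:phase}, and Section~\ref{sec:proof} proves
Theorem~\ref{thm:main} and Corollary~\ref{cor:eigen}.

\section{Preliminaries}\label{sec:prelim}

In this section $\Sigma$ is an arbitrary annulus of revolution and
$\Lambda>0$ is fixed.

\subsection{Radial rows}

Introduce the coordinate $t=-\int_s^{s_1}\mathrm ds'/f(s')$, which ranges
over an interval $[t_0,0]$. From now on a prime on $u$, $v$, $f$ or $g$
denotes $\mathrm d/\mathrm dt$. The metric becomes
$f^2(\mathrm dt^2+\mathrm d\psi^2)$. Put
\[
 V=\Lambda f^2,\qquad
 W=\frac{|\Sigma|\Lambda}{4\pi}=\frac12\int_{t_0}^0V\dd t .
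\]
The count $\M_\Sigma(\Lambda)$ is the largest dimension of a subspace of
$H^1(\Sigma)$ on which the form
\[
 \int_\Sigma\left(|\nabla U|^2-\Lambda|U|^2\right)
 =\iint\left(|U_t|^2+|U_\psi|^2-V|U|^2\right)\dd t\dd\psi
\]
is negative definite.

Let $-\kappa_1^2<\dots<-\kappa_n^2$, with $\kappa_j>0$, be the negative
eigenvalues of $-\mathrm d^2/\mathrm dt^2-V$ on $[t_0,0]$ with Neumann
conditions at both ends. The $j$th eigenfunction multiplied by
$e^{im\psi}$ is a negative direction exactly when $|m|<\kappa_j$. Hence
\begin{equation}\label{eq:rows}
 \M_\Sigma(\Lambda)=\sum_{j=1}^n\bigl(2\lceil\kappa_j\rceil-1\bigr).
\end{equation}
We shall repeatedly use
\begin{equation}\label{eq:ceil}
 2\lceil x\rceil-1\ge\max\{1,2x-1\}\ge x+(x-1)_+,\qquad x>0.
\end{equation}

Next extend $V$ by zero to $(-\infty,0]$, and consider
$-\mathrm d^2/\mathrm dt^2-V$ on this half-line. Denote its negative
eigenvalues by
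\[
\begin{aligned}
 &-\alpha_1^2<\dots<-\alpha_q^2&&\text{for the Neumann condition at }t=0,\\
 &-\beta_1^2<\dots<-\beta_p^2&&\text{for the Dirichlet condition at }t=0,
\end{aligned}
\]
where $\alpha_j,\beta_j>0$. The Dirichlet form domain has codimension one
in the Neumann form domain, so
\begin{equation}\label{eq:interlace}
 p\le q\le p+1,\qquad \beta_j\le\alpha_j\quad(j\le p).
\end{equation}
An eigenfunction with eigenvalue $-\nu^2$ is a nonzero multiple of
$e^{\nu t}$ for $t\le t_0$. By Sturm's theorem, the $j$th eigenfunction of
either problem has exactly $j-1$ zeros in $(t_0,0)$. Define
\[
 \M^*=\sum_{j=1}^q\bigl(2\lceil\alpha_j\rceil-1\bigr).
\]

\begin{lemma}\label{lem:compare}
We have $q\le n$ and $\kappa_j>\alpha_j$ for $j\le q$. In particular,
$\M_\Sigma(\Lambda)\ge\M^*$. If $\Sigma$ is a geodesic disk $B$ of a
Euclidean, hyperbolic or spherical plane with a smaller concentric disk
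removed, then also $\M_B(\Lambda)\ge\M^*$.
\end{lemma}

\begin{proof}
Let $u\ne0$ lie in the span of the first $j$ Neumann eigenfunctions on the
half-line. On $(-\infty,t_0)$ it is a nontrivial combination of distinct
exponentials, and $V=0$ there. Therefore
\[
 \int_{t_0}^0\left(|u'|^2+(\alpha_j^2-V)|u|^2\right)\dd t
 <\int_{-\infty}^0\left(|u'|^2+(\alpha_j^2-V)|u|^2\right)\dd t\le0.
\]
So restriction to $[t_0,0]$ is injective on this span, and the min--max
principle gives $\kappa_j>\alpha_j$.

For the last assertion, the coordinates $(t,\psi)$ extend to $B$ minus its
centre, with $t\in(-\infty,0]$. Take the half-line eigenfunctions $u_j$
and form the $\M^*$ functions $u_j(t)e^{im\psi}$ with $|m|<\alpha_j$. They
tend to zero at the centre and have finite energy, so they lie in
$H^1(B)$. The form $\int_B|\nabla U|^2-\Lambda\int_\Sigma|U|^2$ is
negative definite on their span, and it dominates
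$\int_B(|\nabla U|^2-\Lambda|U|^2)$.
\end{proof}

\subsection{The trace inequality}

We quote the following consequence of the Zakharov--Faddeev trace formula
\cite{ZF}. It is due to Glaser, Grosse and Martin \cite{GGM} and to
Schmincke \cite{Schmincke}.

\begin{theorem}[Reverse Lieb--Thirring inequality]\label{thm:GGM}
Let $Q\ge0$ be bounded and compactly supported, and let $-k_j^2$, with
$k_j>0$, be the negative eigenvalues of $-\mathrm d^2/\mathrm dt^2-Q$ in
$L^2(\R)$. Then
\[
 \sum_jk_j\ge\frac14\int_\R Q\dd t.
\]
\end{theorem}

Apply this to $Q(t)=V(-|t|)$, whose integral is $4W$. The even
eigenfunctions give the levels $\alpha_j$ and the odd ones give the levels
$\beta_j$. Thus
\begin{equation}\label{eq:trace}
 \sum_{j=1}^q\alpha_j+\sum_{j=1}^p\beta_j\ge W.
\end{equation}
In particular, $q\ge1$.

\section{Annuli of revolution: an analytic proof}\label{sec:curved}

The hypotheses on $f$ are used only in the next lemma.

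\begin{lemma}[Raising the angular order]\label{lem:shift}
Under condition {\rm(i)} or {\rm(ii)} of Theorem~\ref{thm:curved},
\[
 \alpha_j\ge\beta_j+1,\qquad 1\le j\le p.
\]
\end{lemma}

\begin{proof}
Write $\beta=\beta_j$. Let $u$ be the corresponding Dirichlet
eigenfunction, normalized by $u=e^{\beta t}$ for $t\le t_0$. On $[t_0,0]$
it satisfies $u''=(\beta^2-\Lambda f^2)u$. Put $g=f_s$, so that $f'=gf$
and $g'=ff_{ss}$.

In case (i) let $v=(u'-\beta u)/f$. Then
\[
 u'=\beta u+fv,\qquad v'=-\Lambda fu-(\beta+g)v.
\]
Differentiating once more gives
\[
 v''=-(\beta+g)(\Lambda fu+v')-(V+g')v
    =\left((\beta+g)^2-g'-V\right)v .
\]
Here $(\beta+g)^2-g'\ge(\beta+1)^2$, because $g\ge1$ and $g^2-g'\ge1$.

In case (ii) we have $0\le g<1$, $g^2=1-f^2$ and $g'=-f^2$. Let
$v=(u'-\beta gu)/f$ and $c=\Lambda-\beta(\beta+1)$. Then
\[
 u'=\beta gu+fv,\qquad v'=-cfu-(\beta+1)gv,
\]
and
\[
 v''=-(\beta+1)g(cfu+v')+(\beta+1-c)f^2v
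    =\left((\beta+1)^2-V\right)v .
\]

Recall that $u'(t_0)=\beta u(t_0)>0$ and $u(0)=0$. In both cases we
therefore have
\begin{equation}\label{eq:v}
 vv''\ge\left((\beta+1)^2-V\right)v^2,\qquad
 v(t_0)\ge0,\qquad v(0)v'(0)\le0 .
\end{equation}
Let $z_1<\dots<z_j=0$ be the zeros of $u$. The value $v(z_i)=u'(z_i)/f$
has sign $(-1)^i$. Together with $v(t_0)\ge0$, this shows that $v$ has
zeros $\xi_1,\dots,\xi_j$ with
\[
 t_0\le\xi_1<z_1<\xi_2<z_2<\dots<\xi_j<z_j=0.
\]

Set $\xi_{j+1}=0$. For $1\le i\le j$, let $v_i$ equal $v$ on
$[\xi_i,\xi_{i+1}]$ and zero elsewhere. These are $j$ nonzero functions in
$H^1(-\infty,0)$ with non-overlapping supports. Integration by parts and
\eqref{eq:v} give
\[
 \int_{-\infty}^0\left(v_i'^2+\left((\beta+1)^2-V\right)v_i^2\right)\dd t
 \le\bigl[vv'\bigr]_{\xi_i}^{\xi_{i+1}}\le0 .
\]
By the min--max principle, $-\alpha_j^2\le-(\beta+1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curved}]
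For $j\le p$, Lemma~\ref{lem:shift} gives
$2\alpha_j-1\ge\alpha_j+\beta_j$. If $q=p+1$, the remaining level
satisfies $\max\{1,2\alpha_q-1\}\ge\alpha_q$. Adding these bounds and
using \eqref{eq:ceil} and \eqref{eq:trace}, we obtain $\M^*\ge W$.

Since $\kappa_j>\alpha_j$, we likewise have
$2\lceil\kappa_j\rceil-1>\alpha_j+\beta_j$ for $j\le p$, and
$2\lceil\kappa_q\rceil-1\ge\kappa_q>\alpha_q$. By \eqref{eq:rows} and
$q\ge1$, this gives $\M_\Sigma(\Lambda)>W$.

Finally, let $B$ be a hyperbolic disk or a cap of radius at most $\pi/2$.
Remove a concentric disk of radius $s_0$. Lemma~\ref{lem:compare} gives
$\M_B(\Lambda)\ge\M^*\ge|\Sigma|\Lambda/(4\pi)$, and we let
$s_0\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sectors}]
The angular eigenfunctions are now $\cos(m\pi\psi/\psi_0)$ with $m\ge0$.
So row $j$ contains $\lceil\psi_0\kappa_j/\pi\rceil$ eigenvalues.
Lemma~\ref{lem:compare}, \eqref{eq:interlace} and \eqref{eq:trace} hold
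for every $f$, and they give $2\sum_j\kappa_j>W$. Hence
$\M_{\Sigma'}(\Lambda)>\psi_0W/(2\pi)=|\Sigma'|\Lambda/(4\pi)$.
\end{proof}

\section{Uniform phase estimates}\label{sec:phase}

For the rest of the paper $\Sigma$ is the Euclidean annulus $A=A_{r,R}$.
We write
\[
 X=R\sqrt\Lambda,\qquad T=r\sqrt\Lambda,\qquad d=X-T,\qquad
 \rho=\frac rR,\qquad Z=\sqrt{D\Lambda}.
\]
Thus $Z^2=X^2-T^2=4W$. In this section $r>0$. Then $V=x^2$ on $[t_0,0]$,
where $x=Xe^t$ runs over $[T,X]$, and every $\alpha_j$ is smaller
than $X$.

\subsection{Bessel phases}

For $\nu\ge0$ and $x>0$, define positive moduli and continuous phases by
\[
 J_\nu+iY_\nu=M_\nu e^{i\theta_\nu},\qquad
 J_\nu'+iY_\nu'=N_\nu e^{i\varphi_\nu},\qquad
 \theta_\nu(0+)=-\frac\pi2,\quad\varphi_\nu(0+)=\frac\pi2 .
\]
The Wronskian $J_\nu Y_\nu'-J_\nu'Y_\nu=2/(\pi x)$ shows that $\theta_\nu$
increases with $x$ and that $0<\varphi_\nu-\theta_\nu<\pi$. We use the
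following enclosures from \cite{Phase}. For $x>\nu\ge0$,
\begin{equation}\label{eq:enclosure}
 \theta_\nu(x)<\Phi_\nu(x)-\frac\pi4,\qquad
 \varphi_\nu(x)>\Phi_\nu(x)+\frac\pi4,
\end{equation}
where $\Phi_\nu(x)=\sqrt{x^2-\nu^2}-\nu\arccos(\nu/x)$. Note that
$\partial_\nu\Phi_\nu(x)=-\arccos(\nu/x)$.

These bounds will be applied on the outer circle. On the inner circle we
need instead to control how the phase varies with the order.

\begin{lemma}\label{lem:order}
For all $\nu>0$ and $x>0$,
\[
 0<-\partial_\nu\theta_\nu(x)\le\frac\pi2,\qquad
 -\partial_\nu\theta_\nu(x)\ge\arccos\min\left\{1,\frac\nu x\right\}.
\]
\end{lemma}

\begin{proof}
The formulas of Nicholson and Watson \cite[Section~13.73]{Watson} read
\begin{align*}
 J_\nu^2+Y_\nu^2
 &=\frac8{\pi^2}\int_0^\infty K_0(2x\sinh\tau)\cosh(2\nu\tau)\dd\tau,\\
 J_\nu\,\partial_\nu Y_\nu-Y_\nu\,\partial_\nu J_\nu
 &=-\frac4\pi\int_0^\infty K_0(2x\sinh\tau)e^{-2\nu\tau}\dd\tau .
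\end{align*}
Their quotient gives
\begin{equation}\label{eq:quotient}
 -\partial_\nu\theta_\nu(x)=\frac\pi2\,
 \frac{\int_0^\infty K_0(2x\sinh\tau)e^{-2\nu\tau}\dd\tau}
      {\int_0^\infty K_0(2x\sinh\tau)\cosh(2\nu\tau)\dd\tau}.
\end{equation}
This proves the first assertion, and also the second when $\nu\ge x$.

Let $\nu<x$. The Laplace transform of $K_0$ is
\[
 \int_0^\infty K_0(2x\tau)e^{\mp2\nu\tau}\dd\tau
 =\frac{\arccos(\pm\nu/x)}{2\sqrt{x^2-\nu^2}}.
\]
Let $\mathbb E$ denote the mean with respect to the probability measure on
$(0,\infty)$ proportional to $K_0(2x\tau)\cosh(2\nu\tau)\dd\tau$, and put
\[
 h_1(\tau)=\frac{e^{-2\nu\tau}}{\cosh(2\nu\tau)},\qquad
 h_2(\tau)=\frac{K_0(2x\sinh\tau)}{K_0(2x\tau)}.
\]
Both functions take values in $(0,1]$, and $h_1$ is decreasing. The
Laplace transform gives $\mathbb Eh_1=(2/\pi)\arccos(\nu/x)$.

We claim that $h_2$ is decreasing as well. Let
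$\ell(z)=-zK_0'(z)/K_0(z)=zK_1(z)/K_0(z)$. Since $K_1>K_0$, we have
$\ell(z)>z$. The modified Bessel equation gives
$z\ell'(z)=\ell(z)^2-z^2>0$, so $\ell$ is positive and increasing. As
$\sinh\tau>\tau$ and $\coth\tau>1/\tau$, it follows that
\[
 \frac{\mathrm d}{\mathrm d\tau}\log h_2
 =\frac{\ell(2x\tau)}\tau-\ell(2x\sinh\tau)\coth\tau<0 .
\]

Chebyshev's integral inequality now gives
$\mathbb E(h_1h_2)\ge\mathbb Eh_1\,\mathbb Eh_2$. The right side of
\eqref{eq:quotient} equals $(\pi/2)\,\mathbb E(h_1h_2)/\mathbb Eh_2$, so
it is at least $\arccos(\nu/x)$.
\end{proof}

\subsection{The gap between even and odd levels}

For $0\le y<1$ define
\[
 \omega(y)=\frac{\pi}{2\arccos y}-1=\frac{\arcsin y}{\arccos y}.
\]
On this interval $\arccos$ is positive, decreasing and concave. Hence
$\omega$ is increasing and convex. Moreover,
\begin{equation}\label{eq:omega}
 \omega(0)=0,\qquad \omega(y)\ge\frac y{\arccos y}.
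\end{equation}

\begin{proposition}\label{prop:gap}
For $1\le j\le p$,
\[
 \alpha_j-\beta_j-1>\omega(y_j),\qquad\text{where}\quad
 y_j=\frac1X\max\left\{\frac{\alpha_j+\beta_j}2,\ T-1\right\}\in(0,1).
\]
\end{proposition}

\begin{proof}
For $\nu>0$ consider the cylinder function
\[
 u(x)=M_\nu(x)\sin\bigl(\theta_\nu(x)-\theta_{\nu+1}(T)\bigr),\qquad
 u_x(x)=N_\nu(x)\sin\bigl(\varphi_\nu(x)-\theta_{\nu+1}(T)\bigr).
\]
The function $H_\nu=J_\nu+iY_\nu$ satisfies the recurrence
$xH_\nu'-\nu H_\nu=-xH_{\nu+1}$. Hence $xu_x=\nu u$ at $x=T$. In the
variable $t$, therefore, $u$ is the solution of $u''=(\nu^2-V)u$ that
continues to $t\le t_0$ as a multiple of $e^{\nu t}$. By
Lemma~\ref{lem:order}, its phase $\theta_\nu(x)-\theta_{\nu+1}(T)$ lies in
$(0,\pi/2]$ at $x=T$, and it increases with $x$.

Write $\alpha=\alpha_j$ and $\beta=\beta_j$. For $\nu=\beta$, the function
$u$ has $j-1$ zeros in $(T,X)$ and vanishes at $X$. So
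\[
 \theta_\beta(X)-\theta_{\beta+1}(T)=j\pi .
\]
For $\nu=\alpha$, it has $j-1$ zeros in $(T,X)$ and $u_x(X)=0$. So
$\theta_\alpha(X)-\theta_{\alpha+1}(T)$ lies in $((j-1)\pi,j\pi)$, and
$\varphi_\alpha(X)-\theta_{\alpha+1}(T)$ is a multiple of $\pi$. Since
$0<\varphi_\alpha-\theta_\alpha<\pi$, we conclude that
\[
 \varphi_\alpha(X)-\theta_{\alpha+1}(T)=j\pi .
\]

Subtract the two identities. Apply \eqref{eq:enclosure} at $X$ and
Lemma~\ref{lem:order} at $T$. This gives
\[
 0=\varphi_\alpha(X)-\theta_\beta(X)+\theta_{\beta+1}(T)-\theta_{\alpha+1}(T)
 >\frac\pi2-\int_\beta^\alpha\Psi(\nu)\dd\nu,
\]
where
\[
 \Psi(\nu)=\arccos\frac\nu X-\arccos\min\left\{1,\frac{\nu+1}T\right\}.
\]

For $\nu\ge T-1$ we have $\Psi(\nu)=\arccos(\nu/X)$. For $0\le\nu<T-1$,
\[
 \frac{\mathrm d\Psi}{\mathrm d\nu}
 =\frac1{\sqrt{T^2-(\nu+1)^2}}-\frac1{\sqrt{X^2-\nu^2}}>0 .
\]
Consequently $\Psi(\nu)\le\arccos(\max\{\nu,T-1\}/X)$ on $[0,X]$. This
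majorant is concave, being either $\arccos(\nu/X)$ or its minimum with a
constant. Its mean over $[\beta,\alpha]$ is therefore at most its value at
the midpoint. We obtain $\pi/2<(\alpha-\beta)\arccos y_j$, which is the
assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We show that the surplus $\M_A(\Lambda)-W$ is at least $Z/12$ once $Z>a$.
The only numerical information needed about special functions is
\cite[Table~9.5]{AS}
\begin{equation}\label{eq:zeros}
 1.841<a=j'_{1,1}<1.842,\qquad j'_{2,1}<3.1,\qquad j'_{3,1}<4.25 .
\end{equation}
The first of these bounds gives $0<c_*<0.083<1/12$.

\subsection{Low energies}

\begin{proposition}\label{prop:low}
Let $0\le r<R$. If $0<Z\le a$, then $\M_A(\Lambda)\ge W+c_*Z$, with
equality exactly when $r=0$ and $Z=a$. If $a<Z\le5.1$, then
$\M_A(\Lambda)>W+Z/12$.
\end{proposition}

\begin{proof}
For $m\ge1$ let $w(s)=J_m(j'_{m,1}s/R)$. Then $w$ and $w_s$ are
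nonnegative on $[0,R]$, and $w_s(R)=0$. Integration by parts gives
\[
 \int_r^R\left(w_s^2+\frac{m^2}{s^2}w^2
   -\frac{(j'_{m,1})^2}{R^2}w^2\right)s\dd s=-rw(r)w_s(r)\le0 .
\]
Using the trial functions $w(s)e^{il\psi}$ with $|l|\le m$, we see that
$\M_A(\Lambda)\ge2m+1$ whenever $X>j'_{m,1}$. Note also that $X\ge Z$, and
that $X>Z$ if $r>0$.

For $Z\le a$, the constant mode gives
$\M_A(\Lambda)\ge1=a^2/4+c_*a\ge W+c_*Z$. The last inequality is strict
unless $Z=a$. At $Z=a$ the count is at least three if $r>0$. If $r=0$ it
equals one, since the first positive eigenvalue of the disk is $a^2/R^2$.

In the remaining range, \eqref{eq:zeros} gives the following bounds.
\[
\begin{array}{c|c|c}
 \text{range of }Z&\M_A(\Lambda)\ge&Z^2/4+Z/12<\\\hline
 (a,\,3.1]&3&2.67\\
 (3.1,\,4.25]&5&4.87\\
 (4.25,\,5.1]&7&6.93
\end{array}
\]
This proves the second assertion.
\end{proof}

\subsection{Annuli of width at most half a wavelength}

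In this range the first row is enough.

\begin{proposition}\label{prop:narrow}
If $r>0$, $Z\ge5.1$ and $d\le\pi$, then $\M_A(\Lambda)>W+Z/12$.
\end{proposition}

\begin{proof}
Put $\varepsilon=d/(X+T)=d^2/Z^2<0.4$. The quotient
$\varepsilon^{-1}\operatorname{artanh}\varepsilon$ is increasing and is
smaller than $1.06$ at $\varepsilon=0.4$. Thus
$\log(X/T)=2\operatorname{artanh}\varepsilon<2.12\,\varepsilon$. The
constant trial function on $[t_0,0]$ gives
\[
 \kappa_1^2\ge\frac1{|t_0|}\int_{t_0}^0V\dd t
 =\frac{d(X+T)}{2\log(X/T)}>\frac{(X+T)^2}{4.24}.
\]
Hence $2\kappa_1>0.97(X+T)\ge0.97Z^2/\pi>0.308Z^2$. By \eqref{eq:rows},
\[
 \M_A(\Lambda)-W-\frac Z{12}>0.058Z^2-1-\frac Z{12}.
\]
The right side is increasing for $Z\ge5.1$ and exceeds $0.08$ at $Z=5.1$.
\end{proof}

\subsection{Wider annuli}

We first bound the number $n$ of rows, using the argument of
\cite[Lemma~2.1]{DS}. The integer $n$ is the number of eigenvalues below
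$\Lambda$ with a radial eigenfunction. If $U(s)$ is a radial Neumann
eigenfunction with positive eigenvalue, then $\sqrt s\,U_s$ is a Dirichlet
eigenfunction of $-\mathrm d^2/\mathrm ds^2+3/(4s^2)$ on $(r,R)$ with the
same eigenvalue. So the $i$th positive radial eigenvalue exceeds
$\pi^2i^2/(R-r)^2$. With Lemma~\ref{lem:compare} this gives
\begin{equation}\label{eq:number}
 q\le n<\frac d\pi+1 .
\end{equation}

\begin{proposition}\label{prop:wide}
If $r>0$, $Z\ge5.1$ and $d>\pi$, then $\M^*>W+Z/12$.
\end{proposition}

\begin{proof}
By \eqref{eq:interlace} there are two cases. Define $E$, $S_0$ and $P$ as
follows.
\[
\begin{array}{l|c|c|c}
 &E&S_0&P\\\hline
 \text{Case A: }q=p+1&(\alpha_q-1)_+&W-1&d/\pi\\
 \text{Case B: }q=p&0&W&2d/\pi
\end{array}
\]
Put $S=\sum_{j\le p}(\alpha_j+\beta_j)$. In both cases,
\eqref{eq:trace}, \eqref{eq:number} and $d>\pi$ give
\begin{equation}\label{eq:SP}
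 S+E\ge S_0,\qquad p\le P .
\end{equation}

For $j\le p$, Proposition~\ref{prop:gap} gives
$2\alpha_j-1>\alpha_j+\beta_j+\omega(y_j)$. In Case~A, the last term of
$\M^*$ is at least $\alpha_q+E$ by \eqref{eq:ceil}. Adding these bounds
and using \eqref{eq:trace}, we get
\begin{equation}\label{eq:surplus}
 \M^*-W\ge E+\sum_{j=1}^p\omega(y_j).
\end{equation}

Put $\sigma=S_0/W$. Below we choose a number $y_*\in(0,1)$ such that
\begin{equation}\label{eq:target}
 \arccos y_*<\frac32\,\sigma\sqrt{1-\rho^2}.
\end{equation}
Let $\lambda=1/(2X\arccos y_*)$. Since $W=Z^2/4$ and
$Z=X\sqrt{1-\rho^2}$, condition \eqref{eq:target} is equivalent to
$\lambda S_0>Z/12$. In Case~B we have $\sigma=1$. In Case~A we have
$\sigma=1-1/W$, and the hypotheses give
\begin{equation}\label{eq:Wlower}
 W>6.5,\qquad
 W=\frac{d^2}4\,\frac{1+\rho}{1-\rho}>\frac{\pi^2}4\,\frac{1+\rho}{1-\rho}.
\end{equation}

\paragraph{Large inner radii.}
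Suppose that $\rho\ge0.7$ in Case~A, or $\rho\ge0.5$ in Case~B. Take
$y_*=(T-1)/X$. Since $d>\pi$,
\[
 0<1-y_*=\frac{d+1}X<\left(1+\frac1\pi\right)(1-\rho)<1 .
\]
The inequality $\arccos y\le(\pi/2)\sqrt{1-y}$, valid on $[0,1]$, gives
\[
 \arccos y_*<1.81\sqrt{1-\rho}.
\]
In Case~B, $\frac32\sigma\sqrt{1+\rho}\ge\frac32\sqrt{1.5}>1.83$. In
Case~A, \eqref{eq:Wlower} gives $W>13.9$, so $\sigma>0.928$ and
$\frac32\sigma\sqrt{1+\rho}>1.814$. Thus \eqref{eq:target} holds.

Every $y_j$ is at least $y_*$ and at least $(\alpha_j+\beta_j)/(2X)$. By
\eqref{eq:omega}, therefore, $\omega(y_j)\ge\lambda(\alpha_j+\beta_j)$.
Now \eqref{eq:surplus} and \eqref{eq:SP} give
\[
 \M^*-W\ge E+\lambda S\ge\min\{1,\lambda\}\,S_0>\frac Z{12}.
\]
In the last step we used both $\lambda S_0>Z/12$ and $S_0\ge W-1>Z/12$.

\paragraph{Small inner radii.}
Suppose that $\rho\le0.7$ in Case~A, or $\rho\le0.5$ in Case~B. Take
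\[
 y_*=\frac{S_0}{2PX}=
 \begin{cases}
  \frac\pi8\,\sigma(1+\rho)&\text{in Case A},\\[2pt]
  \frac\pi{16}(1+\rho)&\text{in Case B}.
 \end{cases}
\]
In both cases $0<y_*<0.7$. To check \eqref{eq:target} we use
$\arccos y\le\pi/2-y$.

In Case~B it is enough that
\[
 \frac\pi{16}(1+\rho)+\frac32\sqrt{1-\rho^2}>\frac\pi2 .
\]
The left side is concave in $\rho$. It exceeds $1.69$ at $\rho=0$ and
$1.59$ at $\rho=0.5$, whereas $\pi/2<1.571$.

In Case~A it is enough that
\[
 \sigma F(\rho)>\frac\pi2,\qquad\text{where}\quad
 F(\rho)=\frac\pi8(1+\rho)+\frac32\sqrt{1-\rho^2}.
\]
The function $F$ is concave, so on each interval below it is bounded from
below by its smaller endpoint value. The bounds for $W$ come from
\eqref{eq:Wlower}.
\[
\begin{array}{c|c|c|c|c}
 \text{range of }\rho&W>&\sigma>&F>&\sigma F>\\\hline
 (0,\,0.55]&6.5&0.846&1.861&1.574\\
 {[0.55,\,0.65]}&8.49&0.882&1.787&1.576\\
 {[0.65,\,0.7]}&11.63&0.914&1.738&1.588
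\end{array}
\]
Hence \eqref{eq:target} holds in this case too.

Since $\omega$ is increasing and lies above its tangent at $y_*$,
\[
 \omega(y_j)\ge\omega'(y_*)\,\frac{\alpha_j+\beta_j}{2X}-b,
 \qquad b=y_*\omega'(y_*)-\omega(y_*).
\]
Convexity and $\omega(0)=0$ give $b\ge0$. Sum over $j$, and use $p\le P$
and $Py_*=S_0/(2X)$. This yields
\[
 \sum_{j=1}^p\omega(y_j)\ge\frac{\omega'(y_*)}{2X}\,S-Pb
 =\frac{\omega'(y_*)}{2X}\,(S-S_0)+P\omega(y_*).
\]
Here $0<\omega'(y_*)\le\omega'(0.7)<4<2X$, and $S-S_0\ge-E$ by
\eqref{eq:SP}. So the first term on the right is at least $-E$. From
\eqref{eq:surplus} and \eqref{eq:omega} we conclude that
\[
 \M^*-W\ge P\omega(y_*)\ge\frac{Py_*}{\arccos y_*}=\lambda S_0>\frac Z{12}.
 \qedhere
\]
\end{proof}

\subsection{Completion and sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:low} covers $Z\le5.1$, including the equality case.
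Let $Z>5.1$. If $r>0$, then Propositions~\ref{prop:narrow}
and~\ref{prop:wide} and Lemma~\ref{lem:compare} give
$\M_A(\Lambda)>W+Z/12$.

If $r=0$, then Proposition~\ref{prop:wide} applies to $A_{r',R}$ for every
sufficiently small $r'>0$. By Lemma~\ref{lem:compare}, the count for the
disk is at least the number $\M^*$ of that annulus. Letting
$r'\downarrow0$ gives $\M_A(\Lambda)\ge W+Z/12$. Since $c_*<1/12$,
inequality \eqref{eq:main} is strict for all $Z>a$.

It remains to show that $c_*$ is optimal among annuli with $r>0$. By
\cite[Proposition~6.6]{DS} and its proof, $D\mu_1(A_{r,R})\to a^2$ as
$r/R\to0$. At $\Lambda=\mu_1$ the count equals one. Hence
\[
 \frac{\M_A(\mu_1)-D\mu_1/4}{\sqrt{D\mu_1}}\longrightarrow
 \frac{1-a^2/4}a=c_* .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eigen}]
Put $z=\sqrt{D\mu_k}$. Since $\M_A(\mu_k)\le k$, Theorem~\ref{thm:main}
gives $z^2\le4k-4c_*z$. Note that $4c_*a=4-a^2$. If $z\ge a\sqrt k$, then
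\eqref{eq:eigen} follows at once. If $z<a\sqrt k$, then
\[
 z^2<4k-(4-a^2)k\le4k-(4-a^2)\sqrt k .
\]

Equality in \eqref{eq:eigen} therefore requires $z=a\sqrt k$ together with
equality in \eqref{eq:main}. This forces $r=0$ and $k=1$. Inequality
\eqref{eq:eigen} shows that $\Gamma_*\ge4-a^2$, and the limit
$D\mu_1\to a^2$ gives the reverse inequality.

Finally let $k\ge2$. If $z>a$, the last assertion of
Theorem~\ref{thm:main} gives $z^2/4+z/12\le k$. If $z\le a$, then
$z^2/4+z/12<2\le k$. Solving this quadratic inequality for $z$ gives
\eqref{eq:eigentwo}.
\end{proof}

\par\medskip\noindent
\textbf{Use of AI tools.} This article was written by an AI model.
\par\medskip\noindent
\textbf{Data availability.} No data sets or computer programs were used.

\begin{thebibliography}{99}
\small

\bibitem{AS}
M.~Abramowitz and I.~A. Stegun (eds.),
\emph{Handbook of mathematical functions},
National Bureau of Standards, Washington, DC, 1964.

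\bibitem{CKMW}
K.~Chadan, N.~N. Khuri, A.~Martin, and T.~T. Wu,
Bound states in one and two spatial dimensions,
\emph{J. Math. Phys.} \textbf{44} (2003), 406--422.

\bibitem{DS}
G.~Dai and Y.~Sun,
P\'olya's conjecture for Neumann eigenvalues of annuli,
preprint, 2026, arXiv:2610.05146.

\bibitem{DSsectors}
G.~Dai and Y.~Sun,
Quantitative P\'olya inequalities for annular sectors,
preprint, 2026, arXiv:2610.19461.

\bibitem{DZ}
G.~Dai and L.~Zhao,
P\'olya's conjecture for hyperbolic balls and Berezin--Li--Yau type
inequalities, preprint, 2026, arXiv:2611.13910.

\bibitem{FLPSballs}
N.~Filonov, M.~Levitin, I.~Polterovich, and D.~A. Sher,
P\'olya's conjecture for Euclidean balls,
\emph{Invent. Math.} \textbf{234} (2023), 129--169.

\bibitem{Phase}
N.~Filonov, M.~Levitin, I.~Polterovich, and D.~A. Sher,
Uniform enclosures for the phase and zeros of Bessel functions and their
derivatives, \emph{SIAM J. Math. Anal.} \textbf{56} (2024), 7644--7682.

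\bibitem{FLPSannuli}
N.~Filonov, M.~Levitin, I.~Polterovich, and D.~A. Sher,
P\'olya's conjecture for Dirichlet eigenvalues of annuli,
\emph{J. London Math. Soc.} \textbf{113} (2026), e70425.

\bibitem{FLPSneumann}
N.~Filonov, M.~Levitin, I.~Polterovich, and D.~A. Sher,
P\'olya's conjecture for higher-dimensional Neumann balls,
preprint, 2026, arXiv:2607.29305.

\bibitem{FMS}
P.~Freitas, J.~Mao, and I.~Salavessa,
P\'olya-type inequalities on spheres and hemispheres,
arXiv:2204.07277.

\bibitem{GGM}
V.~Glaser, H.~Grosse, and A.~Martin,
Bounds on the number of eigenvalues of the Schr\"odinger operator,
\emph{Comm. Math. Phys.} \textbf{59} (1978), 197--212.

\bibitem{GMWZ}
J.~Guo, C.~Miao, W.~Wang, and G.~Zhan,
Improvement of P\'olya's conjecture for balls and cylinders,
preprint, 2025, arXiv:2511.17050.

\bibitem{HJLW}
X.~He, R.~Jiang, F.~Lin, and Z.~Wang,
New qualitative and quantitative estimates for Neumann eigenvalues toward
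P\'olya's conjecture, preprint, 2026, arXiv:2610.19455.

\bibitem{Kellner}
R.~Kellner, On a theorem of Polya,
\emph{Amer. Math. Monthly} \textbf{73} (1966), 856--858.

\bibitem{Kroger}
P.~Kr\"oger,
Upper bounds for the Neumann eigenvalues on a bounded domain in Euclidean
space, \emph{J. Funct. Anal.} \textbf{106} (1992), 353--357.

\bibitem{LW}
H.~A. Levine and H.~F. Weinberger,
Inequalities between Dirichlet and Neumann eigenvalues,
\emph{Arch. Rational Mech. Anal.} \textbf{94} (1986), 193--208.

\bibitem{LiBalls}
Y.~Li,
P\'olya's conjecture for the Neumann eigenvalues on Euclidean balls,
preprint, 2026, arXiv:2607.25958.

\bibitem{LiShells}
Y.~Li,
P\'olya's conjecture for Neumann eigenvalues of spherical shells,
preprint, 2026, arXiv:2610.31464.

\bibitem{Payne}
L.~E. Payne,
Inequalities for eigenvalues of membranes and plates,
\emph{J. Rational Mech. Anal.} \textbf{4} (1955), 517--529.

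\bibitem{Polya1954}
G.~P\'olya, \emph{Mathematics and plausible reasoning},
Princeton University Press, Princeton, NJ, 1954.

\bibitem{Polya1961}
G.~P\'olya, On the eigenvalues of vibrating membranes,
\emph{Proc. London Math. Soc.} (3) \textbf{11} (1961), 419--433.

\bibitem{Schmincke}
U.-W. Schmincke,
On Schr\"odinger's factorization method for Sturm--Liouville operators,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{80} (1978), 67--84.

\bibitem{TW}
Q.~Tang and Z.~Wang,
Strict Dirichlet P\'olya inequality for simply connected planar domains,
preprint, 2026, arXiv:2610.13139.

\bibitem{Watson}
G.~N. Watson, \emph{A treatise on the theory of Bessel functions},
2nd ed., Cambridge University Press, Cambridge, 1944.

\bibitem{ZF}
V.~E. Zakharov and L.~D. Faddeev,
Korteweg--de Vries equation: a completely integrable Hamiltonian system,
\emph{Funct. Anal. Appl.} \textbf{5} (1971), 280--287.

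\end{thebibliography}
\end{document}
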